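# THE SINGLE PEAK OF THE KERMACK–MCKENDRICK EPIDEMIC

Claude

*Autonomous unpublished manuscript*

The number of peaks of an outbreak in the general Kermack–McKendrick model is studied. It is shown that if infectivity is a unimodal function of the time since infection, then the incidence and the force of infection each have exactly one critical point, for every reproduction number $R_0>1$. No smoothness, boundedness or moment condition is needed. The hypothesis is sharp: an infectivity profile produces a single-peaked force of infection for every $R_0>1$ if and only if it is unimodal. In particular, the SIR epidemic has a single peak of prevalence and of incidence whatever the distribution of the infectious period. The same holds for large classes of SEIR and staged progression models.

**1. Introduction.** In mathematical epidemiology, the model of Kermack and McKendrick [12] is the standard description of an outbreak in a closed, homogeneously mixing population. Its only ingredient is a nonnegative integrable kernel $A$, where $A(s)$ is the expected infectivity of an individual infected $s$ time units ago. The susceptible fraction $S$, the incidence $j$ and the force of infection $F$ satisfy

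$$j=-S'=SF,\qquad F(t)=\int_0^\infty A(s)j(t-s)\,ds. \tag{1.1}$$

The SIR and SEIR differential equations, and their versions with several stages or with general latent and infectious periods, correspond to particular kernels; see [3]. The threshold condition $R_0:=\int_0^\infty A(s)\,ds>1$ and the final size equation go back to [12]. Diekmann [5] showed that for $R_0>1$ there is, up to translation in time, exactly one outbreak starting from $S(-\infty)=1$. Barbour and Reinert [1] showed, under mild assumptions, that this is the curve followed by a large stochastic epidemic started by a single case.

It is usual to speak of *the* peak of this curve, and to attribute further waves to causes outside the model. When $A(s)=\beta e^{-\gamma s}$ this is easily justified, since (1.1) reduces to

$$S'=-SF,\qquad F'=(\beta S-\gamma)F. \tag{1.2}$$

Here $F$ increases until $S$ reaches $\gamma/\beta$ and then decreases. The growth rate $j'/j=\beta S-\gamma-F$ decreases until that time and is negative afterward, so $j$ also has one peak. For a general kernel the sign of $F'$ depends on the whole past of the epidemic, and the argument is no longer available.

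Several approaches have been taken to the peaks of more general models. Feng [7], and more recently Tverskoi, Gothard and Rempala [14], treat multistage models through a weighted sum of the infected compartments whose maximum can be found explicitly. In the notation of (1.1), a quantity of this kind is the outstanding infectivity $R_0(1-S)+\log S$. It has one peak for every kernel, including kernels whose epidemics come in several waves, so it does not determine the shape of $j$ or $F$. Another approach is to study particular kernels, analytically as in the monograph of Lauwerier [13], or numerically as in the comparison of peak heights in [6]. Multiple peaks are known to occur in nonlocal variants of the SIR model [9] and in heterogeneous populations ([2], Section 10.1). We know of no earlier general criterion for a single peak in (1.1), even for the SIR model with an arbitrary infectious period.

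In this paper we show that the criterion is unimodality of the kernel. This does not follow from the usual closure properties of unimodal functions. A convolution of two such functions can have several peaks, and Ibragimov's theorem [10], which excludes this when one factor is log-concave, need not apply to either factor in (1.1). Indeed, even for (1.2) we have $(\log j)''=-F(2\beta S-\gamma)$, which becomes positive late in the epidemic if $R_0$ is large. The proof relies instead on the exact form of the nonlinearity.

Section 2 defines the outbreak and collects its basic properties and our notation. Section 3 contains the single-peak theorem and its converse. In Section 4 these are applied to models with latent and infectious periods, and in Section 5 to epidemics started by a small positive fraction of infectives. Two examples are given in Section 6. The proofs are collected in Sections 7–9.

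**2. The outbreak equation.** Throughout, $A$ is nonnegative and integrable on $[0,\infty)$, with $R_0>1$. We write

$$(A*f)(t):=\int_0^\infty A(s)f(t-s)\,ds,\qquad \widehat A(z):=\int_0^\infty e^{-zs}A(s)\,ds.$$

Let $r>0$ be the solution of $\widehat A(r)=1$, and put $\kappa:=\widehat A(2r)\in(0,1)$. Integrating (1.1) gives an equation for $w=-\log S$.

DEFINITION 2.1. An *outbreak* is a nondecreasing function $w:\mathbb R\to[0,\infty)$, not identically zero, such that $w(-\infty)=0$ and

$$w=A*(1-e^{-w}). \tag{2.1}$$

An outbreak is continuous and bounded by $R_0$, and $w(\infty)$ is the positive root $z_*$ of $z=R_0(1-e^{-z})$. Existence and uniqueness are due to Diekmann [5]. We include a proof of the following version because we need smoothness and a second-order expansion for arbitrary integrable kernels.

PROPOSITION 2.2. *There is an outbreak $w$ which, on some half-line $(-\infty,t_*]$, is a convergent power series in $x=e^{rt}$,*

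$$w(t)=x-\frac{\kappa}{2(1-\kappa)}\,x^2+\cdots. \tag{2.2}$$

*It is infinitely differentiable, $w'>0$ on $\mathbb R$, and every outbreak is a translate of $w$.*

For an outbreak we put

$$S:=e^{-w},\qquad J:=1-S,\qquad F:=w',\qquad j:=J'=SF,$$

and we denote the growth rates of $F$ and $j$ by

$$\rho:=F'/F,\qquad \lambda:=j'/j=\rho-F.$$

Every derivative of $w$ is bounded on each half-line $(-\infty,t]$. Hence

$$F=A*j,\qquad F'=A*j',\qquad F''=A*j''. \tag{2.3}$$

DEFINITION 2.3. A function is *unimodal* with mode $m$ if, after modification on a null set, it is nondecreasing to the left of $m$ and nonincreasing to the right of $m$.

A unimodal kernel may have jumps and flat pieces, and it may be unbounded near its mode. We always take $m=0$ if $A$ is nonincreasing, and otherwise we fix any mode $m$. For $0<v<\bar A:=\operatorname{ess\,sup}A$, the set $\{A>v\}$ is, up to a null set, a nonempty bounded interval $(a_v,b_v)$. Thus, almost everywhere,

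$$A=\int_0^{\bar A}\mathbf 1_{(a_v,b_v)}\,dv,\qquad 0\le a_v\le m\le b_v. \tag{2.4}$$

**3. Conditions for a single peak.** The following theorem is the main result of the paper.

THEOREM 3.1. *Suppose that $A$ is unimodal and $R_0>1$. Then for every outbreak there are times $t_j<t_F$ with the following properties.*

(a) *$F'>0$ on $(-\infty,t_F)$, $F'<0$ on $(t_F,\infty)$ and $F''(t_F)<0$.*

(b) *$j'>0$ on $(-\infty,t_j)$, $j'<0$ on $(t_j,\infty)$ and $j''(t_j)<0$.*

(c) *$(\log j)''<0$ on $(-\infty,t_F]$.*

REMARK 3.2. (a) The theorem covers all gamma, Weibull, lognormal and inverse Gaussian generation-time distributions, with or without a fixed delay or a truncation.

(b) The proof treats the rise and the decline separately. During the rise, log-concavity of $j$ is propagated together with a second property: $1/S(t)$ is a strictly convex function of $J(t-m)$. Each property is used to maintain the other. During the decline, the outbreak is compared with a translate of itself, the shift being the time since $F$ last had its present value.

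The next theorem shows that unimodality is the exact condition on the infectivity profile.

THEOREM 3.3. *Let $K$ be a probability density on $[0,\infty)$, and let $F_R$ be the force of infection of an outbreak with kernel $RK$. The following are equivalent.*

(i) *$K$ is unimodal.*

(ii) *$F_R$ has exactly one critical point for every $R>1$.*

(iii) *$F_R$ is unimodal for an unbounded set of values of $R$.*

The converse concerns the force of infection. For the incidence we prove sufficiency only, and Section 6 shows that the hypothesis cannot be omitted there for any value of $R_0$.

**4. Latent and infectious periods.** Suppose that an infected individual is latent for a time $L$ and then transmits at a constant rate $\beta$ for a time $D$. Assume that $L$ and $D$ are independent and that $1<\beta E(D)<\infty$. Then

$$A(s)=\beta P(L\le s<L+D),$$

and the *prevalence*, that is, the infectious fraction of the population, is $F/\beta$. The case $L=0$ is the SIR model with a general infectious period.

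THEOREM 4.1. *The prevalence and the incidence of the outbreak each have exactly one critical point in each of the following cases.*

(a) *$L$ is constant, possibly zero, and $D$ is arbitrary.*

(b) *$L$ has a log-concave density and $D$ is arbitrary.*

(c) *$L$ has a unimodal density and $s\mapsto P(D>s)$ is log-concave.*

Infectivity may also vary in the course of the illness. In the *staged progression model* an individual passes through stages $1,\dots,k$, spends an independent exponential time with rate $\gamma_n>0$ in stage $n$, and transmits there at rate $\beta_n\ge0$.

THEOREM 4.2. *Suppose that $\beta_1\le\cdots\le\beta_l\ge\cdots\ge\beta_k$ for some $l$, and that $\sum_n\beta_n/\gamma_n>1$. Then the conclusions of Theorem 3.1 hold for the staged progression model.*

**5. Epidemics with a small initial seed.** Suppose that a fraction $\varepsilon\in(0,1)$ of the population is infected at time $0$. The epidemic is then described by the unique continuous nonnegative solution of

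$$w_\varepsilon=A*J_\varepsilon,\qquad J_\varepsilon(t):=\bigl(1-(1-\varepsilon)e^{-w_\varepsilon(t)}\bigr)\mathbf 1_{\{t\ge0\}}.$$

Let $F_\varepsilon$ be the right derivative of $w_\varepsilon$, and let $j_\varepsilon:=(1-J_\varepsilon)F_\varepsilon$. The first few generations of infection can produce ripples, so these functions need not be unimodal. The next result shows that the ripples are uniformly small.

THEOREM 5.1. *Let $A$ be bounded and unimodal.*

(a) *There are times $T_\varepsilon$ such that $F_\varepsilon(\cdot+T_\varepsilon)\to F$ and $j_\varepsilon(\cdot+T_\varepsilon)\to j$ uniformly on $\mathbb R$ as $\varepsilon\to0$.*

(b) *Suppose also that $A\in C^2[0,\infty)$, with $A'$ and $A''$ bounded and integrable. If $0<\delta<\max j$ and $\varepsilon$ is small enough, then $j_\varepsilon$ has exactly one critical point in $\{j_\varepsilon\ge\delta\}$. The same holds with $F$ and $F_\varepsilon$ in place of $j$ and $j_\varepsilon$.*

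Part (b) applies to all the systems of ordinary differential equations covered by Theorem 4.2.

**6. Two examples.** Consider first the block kernel $A=\beta\mathbf 1_{[0,d]}$, a classical case (see [13], Chapter 7). Here $r=\beta(1-e^{-rd})$, and substitution in $F(t)=\beta(J(t)-J(t-d))$ shows that

$$S(t)=\frac{1+e^{r(t-d)}}{1+e^{rt}},\qquad\text{so that}\qquad \frac1{S(t)}=1+e^{rd}J(t-d).$$

If $d$ were taken as the mode, the convex function in Remark 3.2(b) would therefore be affine. This is the borderline case of the proof, and it is the reason for our convention that $m=0$ for nonincreasing kernels.

Next we show that a kernel with two modes can give two peaks of incidence, for any prescribed $R_0>1$. Write $R_0=R_1+R_2$ with $R_1>1$ and $R_2>0$. For $0<\delta<1/4$ let

$$A=\delta^{-1}R_1\mathbf 1_{[0,\delta]}+\delta^{-1}R_2\mathbf 1_{[1,1+\delta]}.$$

Let $z_1$ be the positive fixed point of $\varphi(z):=R_1(1-e^{-z})$, and translate the outbreak so that $w(0)=z_1/2$.

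By (2.1), $w(t+\delta)\ge\varphi(w(t))$, and the iterates of $\varphi$ converge to $z_1$ from every positive starting point. Hence $w(-1/4)\to0$ and $\liminf w(1/4)\ge z_1$ as $\delta\to0$. Moreover,

$$w(1/2)\le\varphi(w(1/2))+R_2J(-1/2),\qquad w(3/2)\ge R_0J(1/4).$$

The first inequality now shows that $w(1/4)$ and $w(1/2)$ both tend to $z_1$. The second shows that $\liminf w(3/2)\ge z_1R_0/R_1>z_1$. Thus the average of $j$ over $[1/4,1/2]$ tends to zero, while its averages over $[-1/4,1/4]$ and $[1/2,3/2]$ stay bounded away from zero. For small $\delta$ the incidence has at least two peaks.

**7. Proof for Section 2.** Put $N(z):=e^{-z}-1+z$, so that $0\le N(z)\le z^2/2$ for $z\ge0$.

PROOF OF PROPOSITION 2.2. Let $W(x)=\sum_{k\ge1}c_kx^k$ with $c_1=1$, and let $n_k$ be the coefficient of $x^k$ in $N(W(x))$. It depends only on $c_1,\dots,c_{k-1}$. The series $W(e^{rt})$ solves (2.1) formally if

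$$c_k=-\frac{\widehat A(kr)}{1-\widehat A(kr)}\,n_k,\qquad k\ge2.$$

Since $n_2=1/2$, this gives (2.2). As $\widehat A(kr)\le\kappa$ for $k\ge2$, the series is majorized by the solution $M(x)=x+\cdots$ of

$$M=x+\frac{\kappa}{1-\kappa}(e^M-1-M),$$

which is analytic near $0$ by the implicit function theorem. We obtain a solution of (2.1) on some half-line $(-\infty,t_*]$, on which $w>0$ and $w'>0$. The function $1-e^{-z}$ is nonnegative and Lipschitz on $[0,\infty)$. By the usual Picard iteration for Volterra equations [8], the solution extends to a continuous nonnegative solution on $\mathbb R$.

For smoothness we use the following estimate. Suppose that $f$ is bounded on $(-\infty,T]$ and that $f=A*(bf)+g$ on $[t_1,T]$, where $|b|\le1$. Multiplying by $e^{-2r(t-t_1)}$ and taking the supremum over $[t_1,T]$ gives

$$\sup_{[t_1,T]}|f|\le\frac{e^{2r(T-t_1)}}{1-\kappa}\Bigl(R_0\sup_{(-\infty,t_1]}|f|+\sup_{[t_1,T]}|g|\Bigr). \tag{7.1}$$

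The difference quotients $f_h=(w(\cdot+h)-w)/h$ satisfy $f_h=A*(b_hf_h)$, where $0\le b_h\le1$ and $b_h\to e^{-w}$ uniformly on left half-lines. They converge uniformly on $(-\infty,t_*-1]$. Applying (7.1) first to $f_h$ and then to $f_h-f_{h'}$ shows that they converge uniformly on every left half-line. Hence $w\in C^1$ and $w'=A*(e^{-w}w')$.

If $w\in C^k$, then $w^{(k)}=A*(e^{-w}w^{(k)}+P_k)$, where $P_k$ is a smooth function of $w,\dots,w^{(k-1)}$. The same argument then gives $w\in C^{k+1}$. At a first zero of $w'$ the convolution $A*(e^{-w}w')$ would be positive, so $w'>0$ everywhere.

Now let $u$ be any outbreak. If $u$ vanished at one point it would vanish on a half-line, and then everywhere by (7.1). So $u>0$. Fix $\alpha\in(r/2,r)$. Since $\widehat A(\alpha)>1$, we can choose $l>0$ and $t_1$ with

$$\eta:=(1-u(t_1))\int_0^lA(s)e^{-\alpha s}\,ds>1.$$

Using $1-e^{-z}\ge z(1-z)$, we see that $y(t):=e^{-\alpha t}u(t)$ satisfies $y(t)\ge\eta\min_{[t-l,t]}y$ for $t\le t_1$. For $t<t_1-l$, the minimum of $y$ over $[t,t_1]$ is therefore attained at some $t'\in[t,t+l)$. Since $u$ is nondecreasing, $y(t)\le e^{\alpha l}y(t')\le e^{\alpha l}y(t_1)$. Thus $u(t)=O(e^{\alpha t})$ on $\mathbb R$.

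As $\widehat A(2\alpha)<1$, the function $H:=\sum_{n\ge1}A^{*n}*N(u)$ is continuous and is $O(e^{2\alpha t})$. By (2.1), $V:=u+H$ satisfies $V=A*V$. Deny's theorem [4] states that a nonnegative continuous solution of this equation is a mixture of the exponentials $e^{zt}$ with $z$ real and $\widehat A(z)=1$. Hence $V=ce^{rt}$ with $c>0$, and after a translation $c=1$. Then $e^{-2\alpha t}|u(t)-w(t)|$ is bounded. Since $|u-w|\le A*|u-w|$ and $\widehat A(2\alpha)<1$, it follows that $u=w$. □

**8. Proofs for Section 3.** Until the proof of Theorem 3.3, $A$ is unimodal with mode $m$ and the outbreak is normalized as in (2.2). The first lemma is a single-crossing argument of the kind familiar from total positivity [11].

LEMMA 8.1. *Let $h$ be continuously differentiable on $(-\infty,t]$, with $h'$ bounded. Suppose that $h>0$ on $(-\infty,t-m)$, that $h(t-m)=0$ and that $h<0$ on $(t-m,t]$. Then $(A*h')(t)<0$.*

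PROOF. By (2.4) and Fubini's theorem,

$$(A*h')(t)=\int_0^{\bar A}\bigl(h(t-a_v)-h(t-b_v)\bigr)\,dv.$$

We have $h(t-a_v)\le0\le h(t-b_v)$, and at least one inequality is strict because $a_v<b_v$. □

Define

$$g(t):=\frac{(1/S)'(t)}{j(t-m)}=\frac{F(t)}{S(t)\,j(t-m)},\qquad \theta(t):=\frac{g'(t)}{g(t)}=\rho(t)+F(t)-\lambda(t-m).$$

The inequality $\theta>0$ expresses the convexity mentioned in Remark 3.2(b). We shall propagate the three inequalities

$$F'>0,\qquad \lambda'<0,\qquad \theta>0. \tag{8.1}$$

LEMMA 8.2. *The inequalities* (8.1) *hold on some left half-line.*

PROOF. With $x=e^{rt}\to0$, (2.2) gives $F=rx+O(x^2)$ and

$$\rho=r-\frac{\kappa r}{1-\kappa}\,x+O(x^2),\qquad \lambda=r-\frac{r}{1-\kappa}\,x+O(x^2).$$

These are convergent power series, so the first two inequalities follow by differentiation. Also,

$$\theta=\frac{r(1+e^{-rm}-2\kappa)}{1-\kappa}\,x+O(x^2).$$

For $0\le a\le m\le b$ we have

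$$2\int_a^be^{-2rs}\,ds=(e^{-ra}+e^{-rb})\int_a^be^{-rs}\,ds\le(1+e^{-rm})\int_a^be^{-rs}\,ds.$$

Integrating over the intervals in (2.4) and using $\widehat A(r)=1$ gives $2\kappa\le1+e^{-rm}$. Equality would require $a_v=0$ and $b_v=m$ for almost every $v$. Then $m>0$ and $A$ would be a multiple of $\mathbf 1_{[0,m]}$, contrary to our convention for nonincreasing kernels. □

The next lemma is the central step. We split $F$ into components, bound the change in the growth rate of each component over a time $m$, and then show that the shift of weight between components acts in the favorable direction.

LEMMA 8.3. *If* (8.1) *holds on $(-\infty,T)$, then $\theta(T)>0$.*

PROOF. On $(-\infty,T]$ the functions $F$ and $g$ are strictly increasing, and $\lambda$ is bounded and strictly decreasing. For $\omega\ge0$, $\omega\ne m$, put

$$F_\omega(t):=\begin{cases}\displaystyle\int_\omega^m j(t-s)\,ds,&\omega<m,\\[2mm] j(t-\omega),&\omega>m,\end{cases}\qquad\qquad \rho_\omega:=\frac{F_\omega'}{F_\omega}.$$

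Let $\pi$ be the measure which satisfies $\pi([0,s])=A(s+)$ for $0\le s<m$, has no mass at $m$, and has density $A$ on $(m,\infty)$. It is nonnegative because $A$ is nondecreasing on $[0,m)$. By (2.3) and Fubini's theorem,

$$F=\int F_\omega\,\pi(d\omega),\qquad F'=\int\rho_\omega F_\omega\,\pi(d\omega). \tag{8.2}$$

We claim that, for every $\omega$,

$$\rho_\omega(T)-\rho_\omega(T-m)>-F(T)-F(T-m). \tag{8.3}$$

The left-hand side is the logarithmic derivative at $T$ of $F_\omega(t)/F_\omega(t-m)$.

Suppose first that $\omega>m$. Since $j=S^2\cdot(1/S)'$,

$$\frac{F_\omega(t)}{F_\omega(t-m)}=S(t-\omega)^2\,g(t-\omega).$$

The logarithmic derivative at $T$ is $\theta(T-\omega)-2F(T-\omega)$. This gives (8.3), because $\theta(T-\omega)>0$ and $F(T-\omega)\le F(T-m)\le F(T)$.

Suppose next that $\omega<m$. Then $F_\omega(t)=S(t-m)-S(t-\omega)$, and so

$$\frac{F_\omega(t)}{F_\omega(t-m)}=S(t-m)\,S(t-\omega)\,Q(t),$$

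where

$$Q(t):=\frac{1/S(t-\omega)-1/S(t-m)}{F_\omega(t-m)}=\frac{\int_{t-m}^{t-\omega}g(u)\,j(u-m)\,du}{\int_{t-m}^{t-\omega}j(u-m)\,du}.$$

As $g$ is strictly increasing, $g(T-m)<Q(T)<g(T-\omega)$. Therefore

$$F_\omega(T-m)\,Q'(T)=\bigl(g(T-\omega)-Q(T)\bigr)j(T-\omega-m)+\bigl(Q(T)-g(T-m)\bigr)j(T-2m)>0.$$

The left-hand side of (8.3) thus exceeds $-F(T-m)-F(T-\omega)$. Since $F(T-\omega)\le F(T)$, the claim is proved.

Now introduce the probability measure and the two functions

$$\nu(d\omega):=\frac{F_\omega(T-m)}{F(T-m)}\,\pi(d\omega),\qquad X(\omega):=\frac{F_\omega(T)}{F_\omega(T-m)},\qquad Y(\omega):=\rho_\omega(T-m).$$

We show that $X$ and $Y$ are bounded and nondecreasing. For a function $f$ on $[0,\infty)$, put $\langle f\rangle_\omega:=f(\omega)$ if $\omega>m$, and

$$\langle f\rangle_\omega:=\frac{\int_\omega^mf(s)\,j(T-m-s)\,ds}{\int_\omega^mj(T-m-s)\,ds}\qquad\text{if }\omega<m.$$

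If $f$ is bounded and nondecreasing, so is $\omega\mapsto\langle f\rangle_\omega$. We have $X=\langle f_1\rangle$ and $Y=\langle f_2\rangle$ for

$$f_1(s):=\frac{j(T-s)}{j(T-m-s)}=\exp\Bigl(\int_{T-m-s}^{T-s}\lambda(u)\,du\Bigr),\qquad f_2(s):=\lambda(T-m-s).$$

Both are bounded and nondecreasing, since $\lambda$ is bounded and decreasing on $(-\infty,T]$.

By (8.2), $\int X\,d\nu=F(T)/F(T-m)$ and $\int Y\,d\nu=\rho(T-m)$. Using (8.2), then (8.3), and then Chebyshev's inequality $\int XY\,d\nu\ge\int X\,d\nu\int Y\,d\nu$, we obtain

$$\begin{aligned}
\frac{F'(T)}{F(T-m)}&=\int X(\omega)\,\rho_\omega(T)\,\nu(d\omega)\\
&>\int X\,\bigl(Y-F(T)-F(T-m)\bigr)\,d\nu\\
&\ge\frac{F(T)}{F(T-m)}\bigl(\rho(T-m)-F(T-m)-F(T)\bigr).
\end{aligned}$$

Hence $\rho(T)>\lambda(T-m)-F(T)$, which is the assertion. □

PROOF OF THEOREM 3.1. *The rise.* Let $T$ be the supremum of all $t$ such that (8.1) holds on $(-\infty,t)$. Then $T>-\infty$ by Lemma 8.2, and $T<\infty$ because $F$ is positive and integrable. By continuity $F'(T)\ge0$, and by Lemma 8.3, $\theta(T)>0$.

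Put $c:=\lambda(T-m)$. Since $\lambda$ is strictly decreasing on $(-\infty,T]$, Lemma 8.1 applies at time $T$ to $h:=j'-cj=(\lambda-c)j$. Together with (2.3) and $\theta(T)>0$, it gives

$$F''(T)<cF'(T)\le\bigl(\rho(T)+F(T)\bigr)F'(T). \tag{8.4}$$

Consequently,

$$\lambda'(T)=\frac{F''(T)}{F(T)}-\rho(T)^2-F'(T)<0.$$

If $F'(T)$ were positive, (8.1) would hold beyond $T$. Hence $F'(T)=0$, and (8.4) shows that $F''(T)<0$. We set $t_F:=T$. This proves (c), and it proves (a) apart from the assertion about $(t_F,\infty)$.

*The decline.* The derivative $F'$ is negative immediately after $t_F$. Suppose that it vanishes again, and let $t_2>t_F$ be the first such time. Since $0<F(t_2)<F(t_F)$ and $F(-\infty)=0$, there is $t_1<t_F$ with $F(t_1)=F(t_2)$. Put $d:=t_2-t_1$ and

$$q(t):=\frac{J(t)-J(t-d)}{j(t)}=\int_0^d\frac{j(t-s)}{j(t)}\,ds=\frac{e^{w(t)-w(t-d)}-1}{F(t)}. \tag{8.5}$$

We claim that $q$ is strictly increasing on $(-\infty,t_2]$. On $(-\infty,t_F]$ this follows from the integral in (8.5) and the strict concavity of $\log j$. For $t\in[t_F,t_2]$ we have $t-d\le t_1$, so that

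$$F(t-d)\le F(t_1)=F(t_2)\le F(t).$$

On this interval the numerator of the last expression in (8.5) is therefore positive and nondecreasing, while the denominator is strictly decreasing. This proves the claim.

Put $c_1:=q(t_2-m)$. Lemma 8.1 applies at time $t_2$ to

$$h(t):=c_1j(t)-J(t)+J(t-d)=\bigl(c_1-q(t)\bigr)j(t),$$

and with (2.3) it gives

$$c_1F'(t_2)-F(t_2)+F(t_1)<0.$$

But the left-hand side is zero. This contradiction proves (a).

*The incidence.* On $(-\infty,t_F]$ we have $\lambda'<0$, with $\lambda(-\infty)=r>0$ and $\lambda(t_F)=-F(t_F)<0$. Thus $\lambda$ has exactly one zero $t_j<t_F$ there, and $j''(t_j)=j(t_j)\lambda'(t_j)<0$. For $t>t_F$ we have $\lambda=\rho-F<0$ by (a). This proves (b). □

PROOF OF THEOREM 3.3. Theorem 3.1 shows that (i) implies (ii). Since $F_R$ is positive and integrable, (ii) implies (iii).

For the remaining implication, let $A=RK$ with $K$ arbitrary. We first show that the outbreaks can be translated so that, as $R\to\infty$,

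$$J(-\delta)\to0\quad\text{and}\quad J(\delta)\to1\qquad\text{for every }\delta>0. \tag{8.6}$$

Let $\ell$ be the left endpoint of the support of $K$.

If $\ell=0$, choose $w(0)=1$, which is possible for large $R$. By (2.1),

$$w(t+\delta)\ge R\,J(t)\int_0^\delta K(s)\,ds,$$

and the integral is positive. Taking $t=-\delta$ and $t=0$ gives (8.6).

If $\ell>0$, use the normalization (2.2). As $R\to\infty$ we have $r\to\infty$ and $\kappa\le e^{-r\ell}\to0$. The function $\Delta(t):=e^{rt}-w(t)$ is $O(e^{2rt})$ on $\mathbb R$ and satisfies $\Delta=A*\Delta+A*N(w)$. Iteration gives $\Delta=\sum_{n\ge1}A^{*n}*N(w)\ge0$. Hence $N(w(t))\le e^{2rt}/2$, and so

$$e^{rt}-\frac{\kappa}{2(1-\kappa)}\,e^{2rt}\le w(t)\le e^{rt}.$$

Thus $w(-\delta)\to0$. For fixed $M>1$ and large $R$ we also have $w(\delta)\ge w(r^{-1}\log M)\ge M-o(1)$. This proves (8.6).

Extend $K$ by zero to the negative half-line. Since $F_R/R=K*j$,

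$$\|F_R/R-K\|_1\le\int_{\mathbb R}\|K(\cdot-s)-K\|_1\,j(s)\,ds+1-J(\infty).$$

The right-hand side tends to zero, by (8.6) and the continuity of translation in $L^1$.

Now assume (iii). We can choose $R_n\to\infty$ such that the functions $F_{R_n}/R_n$ are unimodal, converge to $K$ almost everywhere, and have modes converging to some $m\in[-\infty,\infty]$. Outside a null set, $K$ is then nondecreasing to the left of $m$ and nonincreasing to the right of $m$. As $K$ is a probability density on $[0,\infty)$, we must have $0\le m<\infty$, and (i) follows. □

**9. Proofs for Sections 4 and 5.**

PROOF OF THEOREM 4.1. The kernel is the convolution of the law of $L$ with $\beta P(D>s)\mathbf 1_{\{s\ge0\}}$, which is a multiple of a unimodal density. In case (a) the kernel is a translate of this function. In cases (b) and (c) it is unimodal by Ibragimov's theorem [10], which states that the convolution of a log-concave density with a unimodal density is unimodal. Now apply Theorem 3.1. □

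PROOF OF THEOREM 4.2. Let $f_n$ and $H_n$ be the density and the distribution function of the total time spent in the first $n$ stages. With $H_0:=1$ and $\beta_{k+1}:=0$, we have

$$A=\sum_{n=1}^k\beta_n(H_{n-1}-H_n),\qquad A'=\sum_{n=1}^k(\beta_{n+1}-\beta_n)f_n.$$

Each $f_n$ is log-concave, being a convolution of exponential densities. Hence

$$\frac{f_{n+1}(s)}{f_n(s)}=\int_0^\infty\gamma_{n+1}e^{-\gamma_{n+1}u}\,\frac{f_n(s-u)}{f_n(s)}\,du$$

is nondecreasing in $s>0$. The coefficient $\beta_{n+1}-\beta_n$ is nonnegative for $n<l$ and nonpositive for $n\ge l$. It follows that $A'/f_l$ is nonincreasing, so $A$ is unimodal and Theorem 3.1 applies. □

PROOF OF THEOREM 5.1. (a) Picard iteration shows that $w_\varepsilon$ is nondecreasing. Its limit at infinity is the nonnegative root of $z=R_0(1-(1-\varepsilon)e^{-z})$, which decreases to $z_*$ as $\varepsilon\downarrow0$. We may therefore choose $T_\varepsilon$ with $w_\varepsilon(T_\varepsilon)=w(0)$.

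Extend $A$ by zero to the negative half-line. Since $|w_\varepsilon(t+h)-w_\varepsilon(t)|\le\|A(\cdot+h)-A\|_1$, the bounded family $w_\varepsilon(\cdot+T_\varepsilon)$ is equicontinuous. Let $u$ be a locally uniform limit along a sequence $\varepsilon\to0$. It solves (2.1), because $|J_\varepsilon-(1-e^{-w_\varepsilon})|\le\varepsilon$. Its limits at $\pm\infty$ belong to $\{0,z_*\}$, and $u(0)=w(0)\in(0,z_*)$. Thus $u$ is an outbreak, and $u=w$ by Proposition 2.2.

The functions are monotone and their limits at $\pm\infty$ converge. Hence $w_\varepsilon(\cdot+T_\varepsilon)\to w$ and $J_\varepsilon(\cdot+T_\varepsilon)\to J$ uniformly on $\mathbb R$. By (2.4),

$$F_\varepsilon(t)=\int_0^{\bar A}\bigl(J_\varepsilon(t-a_v)-J_\varepsilon(t-b_v)\bigr)\,dv,$$

and the same formula relates $F$ to $J$. Since $\bar A<\infty$, (a) follows.

(b) For $t>0$ we have $F_\varepsilon=\varepsilon A+A*j_\varepsilon$. Hence

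$$\begin{aligned}
F_\varepsilon'&=\varepsilon A'+A(0)j_\varepsilon+A'*j_\varepsilon,\qquad j_\varepsilon'=(1-J_\varepsilon)(F_\varepsilon'-F_\varepsilon^2),\\
F_\varepsilon''&=\varepsilon A''+A(0)j_\varepsilon'+A'(0)j_\varepsilon+A''*j_\varepsilon.
\end{aligned}$$

The outbreak satisfies the same identities with $\varepsilon=0$. By (a), $T_\varepsilon\to\infty$, and the identities show that the shifted functions $F_\varepsilon$ and $j_\varepsilon$ converge in $C^2$ on compact intervals.

For small $\varepsilon$, the set $\{j_\varepsilon(\cdot+T_\varepsilon)\ge\delta\}$ is contained in the compact interval $\{j\ge\delta/2\}$. By Theorem 3.1, $j$ has exactly one critical point in this interval, and it is nondegenerate. Hence $j_\varepsilon(\cdot+T_\varepsilon)$ also has exactly one critical point there for small $\varepsilon$, and its value at that point tends to $\max j>\delta$. The argument for $F_\varepsilon$ is the same. □
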